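\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{Crossed products of weakly infinite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\begin{abstract}
We prove that every minimal action of a countable group on an infinite, weakly infinite-dimensional compact metrizable space has the small boundary property. If the group is amenable then the action has comparison. If the action is moreover free then it is almost finite, so the crossed product is $\Zh$-absorbing and classifiable. For free actions of amenable groups on such spaces, minimal or not, we show that the marker property, the uniform Rokhlin property and almost finiteness are equivalent.
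\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the question of which compact metrizable spaces $X$ have the property that $C(X)\rtimes G$ absorbs the Jiang--Su algebra $\Zh$ for every free minimal action of a countably infinite amenable group $G$. Toms and Winter showed that finite covering dimension suffices when $G=\Z$ (\cite{toms-winter}), and this was recently extended to all amenable groups by Glasner and Liu (\cite{glasner-liu}), building on work of Kerr and Szab\'o (\cite{kerr,kerr-szabo}). The examples of Giol and Kerr (\cite{giol-kerr}) show that some restriction on $X$ is needed. For general groups, dimension enters the argument through the construction of open sets whose boundaries are dynamically small. Such sets were obtained for finite-dimensional spaces by Lindenstrauss and by Szab\'o for free actions (\cite{lindenstrauss95,szabo}), and by Geffen, Hua and Kranz for minimal actions which need not be free (\cite{ghk}). For minimal homeomorphisms one may instead assume that the mean dimension is zero (\cite{lindenstrauss99,elliott-niu}). For a general amenable group, passing from mean dimension zero to small boundaries requires Niu's uniform Rokhlin property (\cite{niu}). Whether this property holds for all free minimal actions, or more generally for all free actions with the marker property, is an open problem, posed in an equivalent form by Naryshkin in \cite{naryshkin}.

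We settle these questions for all spaces which are \emph{weakly infinite-dimensional} in the sense of Alexandroff, that is, which admit no essential map onto the Hilbert cube. This class contains the finite-dimensional and the countable-dimensional compacta, as well as all compacta with property $C$ (see Chapter 6 of \cite{engelking}). We show that a minimal action of an arbitrary countable group on an infinite space of this kind has the small boundary property, in a strong form. For a free action of an amenable group on such a space, we show that the marker property implies almost finiteness, and in particular the uniform Rokhlin property. It follows that the crossed product of every free minimal action of a countably infinite amenable group on a weakly infinite-dimensional compactum is classifiable. We do not resolve Naryshkin's problem for strongly infinite-dimensional spaces.

The general position arguments of \cite{lindenstrauss95,szabo} intersect translates of a boundary so that the dimension drops at each step. This is not available here, even in a transfinite form: Pol constructed a weakly infinite-dimensional compactum which is not countable-dimensional (\cite{pol}), and such a space has no transfinite inductive dimension. We argue in the opposite direction. If finitely many pairs of closed sets cannot be separated by sets with dynamically small intersection, we show that one more pair can be added without destroying this property (Proposition \ref{prop:extension}). A single pair with no small separating set therefore gives rise to an infinite essential family.

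Section \ref{section:thin} contains the definitions and some elementary facts about markers and thin sets. In Section \ref{section:boundaries} we construct thin boundaries in weakly infinite-dimensional spaces. These two sections are self-contained and use neither amenability nor freeness. In Section \ref{section:comparison} we combine thin boundaries with the zero-dimensional theorem of Glasner and Liu to obtain comparison. Section \ref{section:crossed} gives the applications to almost finiteness and to crossed products, and ends with an example.

\section{Markers and thin sets}
\label{section:thin}

Throughout, $G$ is a countably infinite discrete group acting by homeomorphisms on a non-empty compact metrizable space $X$. The set of invariant Borel probability measures is denoted by $M_G(X)$. We use the subequivalence relation of \cite{kerr}.

\begin{Def}
Let $C\subseteq X$ be closed and let $U\subseteq X$ be open. We write $C\prec U$ if there are open sets $W_1,\ldots,W_n$ covering $C$ and elements $g_1,\ldots,g_n\in G$ such that the sets $g_iW_i$ are pairwise disjoint subsets of $U$. For an open set $V$, we write $V\prec U$ if $C\prec U$ for every closed set $C\subseteq V$.
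\end{Def}

The following facts are standard.

\begin{Lemma}\label{lemma:subequivalence}
Let $C,C'\subseteq X$ be closed and let $U,U',V\subseteq X$ be open.
\begin{enumerate}
\item\label{sub:closed} We have $C\prec U$ if and only if there are closed sets $C_1,\ldots,C_n$ covering $C$ and elements $g_i\in G$ such that the sets $g_iC_i$ are pairwise disjoint subsets of $U$.
\item\label{sub:nbhd} If $C\prec U$ then $\overline N\prec U$ for some open set $N\supseteq C$.
\item\label{sub:sum} If $C\prec U$, $C'\prec U'$ and $U\cap U'=\emptyset$ then $C\cup C'\prec U\cup U'$.
\item\label{sub:trans} If $C\prec V$ and $V\prec U$ then $C\prec U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A finite open cover of $C$ can be shrunk to a closed one, and finitely many pairwise disjoint compact subsets of $U$ have open neighborhoods with pairwise disjoint closures in $U$. This gives (\ref{sub:closed}) and (\ref{sub:nbhd}), and (\ref{sub:sum}) is immediate. For (\ref{sub:trans}), let $C_i$ and $g_i$ witness $C\prec V$ as in (\ref{sub:closed}), and let $E_j$ and $h_j$ witness $\bigcup_i g_iC_i\prec U$ in the same way. The closed sets $C_i\cap g_i^{-1}E_j$ and the elements $h_jg_i$ then witness $C\prec U$.
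\end{proof}

An open set $U\subseteq X$ is called a \emph{marker} if $GU=X$. By compactness, finitely many translates of a marker cover $X$. As in \cite{naryshkin}, the action has the \emph{marker property} if for every finite set $K\subseteq G$ there is a marker $V$ such that the sets $kV$, for $k\in K$, are pairwise disjoint. In order to include minimal actions which are not free, we isolate the two features of markers that we need.

\begin{Def}\label{def:smallmarkers}
The action has \emph{small markers} if the following hold:
\begin{enumerate}
\item Every marker contains two disjoint markers.
\item For any markers $U$ and $U'$ there is a marker $V$ with $V\prec U$ and $V\prec U'$.
\end{enumerate}
\end{Def}

The first condition implies that every marker contains any prescribed finite number of pairwise disjoint markers.

\begin{Prop}\label{prop:smallmarkers}
If the action is minimal and $X$ is infinite, or if the action has the marker property, then it has small markers.
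\end{Prop}
\begin{proof}
In the first case the markers are the non-empty open sets, and $X$ has no isolated points. This gives the first condition. For the second, take $V=U\cap gU'$, where $g$ is chosen so that this set is non-empty.

Now assume the marker property and let $U,U'$ be markers. Choose a finite set $K\subseteq G$ with $K^{-1}U=K^{-1}U'=X$, and choose $t\in G\setminus K^{-1}K$, so that $K\cap Kt=\emptyset$. Let $V$ be a marker whose translates by the elements of $K\cup Kt$ are pairwise disjoint. The open sets $V\cap k^{-1}U$, for $k\in K$, cover $V$, and their translates $kV\cap U$ are pairwise disjoint. Hence $V\prec U$, and likewise $V\prec U'$. Finally, $U\cap KV$ and $U\cap KtV$ are disjoint open subsets of $U$. Each meets the orbit of every point of $V$, so both are markers.
\end{proof}

Thin sets were introduced for minimal actions by Buck (\cite{buck}); see also \cite{ghk}.

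\begin{Def}
A closed set $C\subseteq X$ is \emph{thin} if $C\prec U$ for every marker $U$. The action has the \emph{thin boundary property} if the topology of $X$ has a base consisting of open sets with thin boundaries. It has the \emph{small boundary property} if there is a base consisting of open sets whose boundaries are null for every $\mu\in M_G(X)$.
\end{Def}

\begin{Lemma}\label{lemma:thin}
Suppose that the action has small markers. Then closed subsets, translates and finite unions of thin sets are thin, and thin sets are null for every $\mu\in M_G(X)$. In particular, the thin boundary property implies the small boundary property.
\end{Lemma}
\begin{proof}
Closed subsets and translates are clear. For a finite union, choose pairwise disjoint markers inside the given marker and use Lemma \ref{lemma:subequivalence}(\ref{sub:sum}). If $C$ is thin and $U_1,\ldots,U_n$ are pairwise disjoint markers, then $\mu(C)\leq\min_i\mu(U_i)\leq 1/n$.
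\end{proof}

The next lemma cuts $X$ into pieces which can each be moved into a given marker. The point is that the total boundary of the pieces fits into one copy of that marker, however many pieces there are. Covers whose combined boundary is small in this sense play a central role in \cite{naryshkin}.

\begin{Lemma}\label{lemma:pieces}
For every marker $V$ there are pairwise disjoint open sets $P_1,\ldots,P_n\subseteq X$ and elements $g_1,\ldots,g_n\in G$ such that $g_j\overline{P_j}\subseteq V$ for all $j$ and
$$X\setminus (P_1\cup\cdots\cup P_n)\prec V.$$
\end{Lemma}
\begin{proof}
By compactness there are a closed set $C\subseteq V$ and elements $g_1,\ldots,g_n$ such that the sets $g_j^{-1}C$ cover $X$. Let $\varphi:X\to[0,1]$ be continuous, equal to $1$ on $C$ and to $0$ outside $V$. Fix distinct numbers $\theta_1,\ldots,\theta_n\in(0,1)$ and put
$$P_j=\{x\in X \mid \varphi(g_jx)>\theta_j \text{ and } \varphi(g_ix)<\theta_i \text{ for all } i<j\}.$$
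These sets are open and pairwise disjoint, and $g_j\overline{P_j}\subseteq\{\varphi\geq\theta_j\}\subseteq V$. For each $x\in X$ there is a least $j$ with $\varphi(g_jx)\geq\theta_j$, and either $x\in P_j$ or $\varphi(g_jx)=\theta_j$. So the complement of $\bigcup_jP_j$ is covered by the closed sets $g_j^{-1}\{\varphi=\theta_j\}$. Since the level sets $\{\varphi=\theta_j\}$ are pairwise disjoint subsets of $V$, Lemma \ref{lemma:subequivalence}(\ref{sub:closed}) applies.
\end{proof}

\section{Thin boundaries in weakly infinite-dimensional spaces}
\label{section:boundaries}

Our goal in this section is to prove the following.

\begin{Thm}\label{thm:thin}
Let $G$ be a countably infinite group acting on a weakly infinite-dimensional compact metrizable space $X$. If the action has small markers then it has the thin boundary property.
\end{Thm}

\begin{Notation}
By a \emph{pair} we mean an ordered pair $Q=(A,B)$ of disjoint, possibly empty, closed subsets of $X$. For $g\in G$ we write $gQ=(gA,gB)$. A function $f:X\to\R$ \emph{separates} $Q$ if it is continuous, strictly negative on $A$ and strictly positive on $B$. We denote the zero set of $f$ by $Z(f)$.
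\end{Notation}

The space $X$ is \emph{weakly infinite-dimensional} if for every sequence of pairs $Q_1,Q_2,\ldots$ there are functions $f_i$ separating $Q_i$ such that $\bigcap_{i=1}^\infty Z(f_i)=\emptyset$. By compactness, $\bigcap_{i=1}^k Z(f_i)$ is then empty for some $k$. This is the usual definition (\cite{engelking}, Chapter 6), because in a metrizable space the partitions between $A$ and $B$ are exactly the zero sets of functions separating $(A,B)$. Note that finite-dimensional spaces are included.

\begin{Def}
A finite sequence of pairs $(Q_1,\ldots,Q_k)$ is \emph{negligible} if for every marker $U$ there are functions $f_l$ separating $Q_l$, for $1\leq l\leq k$, such that
$$Z(f_1)\cap\cdots\cap Z(f_k)\prec U.$$
\end{Def}

We need two lemmas which do not involve the action. The first allows us to use different separating functions on different parts of the space.

\begin{Lemma}\label{lemma:gluing}
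Let $P_1,\ldots,P_n\subseteq X$ be pairwise disjoint open sets and let $D=X\setminus\bigcup_jP_j$. If $f_1,\ldots,f_n$ all separate a pair $Q$, then there is a function $f$ separating $Q$ such that
$$Z(f)\subseteq D\cup\bigcup_{j=1}^n\big(P_j\cap Z(f_j)\big).$$
\end{Lemma}
\begin{proof}
Let $\rho:X\to[0,1]$ be continuous with $Z(\rho)=D$. Define $u=\rho f_j$ on $P_j$ and $u=0$ on $D$. Then $u$ is continuous, and $Z(u)$ is the right hand side of the required inclusion. Put
$$v=\max\big(\min\nolimits_jf_j,\,0\big)+\min\big(\max\nolimits_jf_j,\,0\big).$$
This function is positive exactly where all the $f_j$ are positive, and negative exactly where they are all negative. Hence $v$ separates $Q$ and $uv\geq0$. It follows that $f=u+v$ separates $Q$ and that $Z(f)\subseteq Z(u)$.
\end{proof}

The second lemma says that any number of pairwise disjoint zero sets can be controlled by a single pair.

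\begin{Lemma}\label{lemma:merging}
Let $Y_1,\ldots,Y_m\subseteq X$ be closed and let $h_1,\ldots,h_m$ be functions separating pairs $Q_1,\ldots,Q_m$, respectively. Suppose that the sets $Y_j\cap Z(h_j)$ are pairwise disjoint. Then there is a pair $R$ with the following property. For every function $h$ separating $R$ there are functions $h_j'$ separating $Q_j$ such that the sets $Y_j\cap Z(h_j')$ are pairwise disjoint and contained in $Z(h)$.
\end{Lemma}
\begin{proof}
By compactness we can choose $\eta>0$ so small that $|h_j|>\eta$ on both sets of $Q_j$ for every $j$, and that the closed sets
$$K_j=Y_j\cap\{|h_j|\leq\eta\}$$
are pairwise disjoint. Then
$$A=\bigcup_{j=1}^m\big(K_j\cap\{h_j=-\eta\}\big),\qquad B=\bigcup_{j=1}^m\big(K_j\cap\{h_j=\eta\}\big)$$
are disjoint closed sets. We take $R=(A,B)$.

Suppose that $h$ separates $R$. Multiplying $h$ by a large constant and truncating it to $[-\eta,\eta]$ does not change $Z(h)$, so we may assume that $h=-\eta$ on $A$ and $h=\eta$ on $B$. Then $h$ and $h_j$ agree on the intersection of the closed sets $K_j$ and $\{|h_j|\geq\eta\}$. By the Tietze extension theorem there is a continuous function $h_j':X\to\R$ which equals $h$ on $K_j$ and equals $h_j$ on $\{|h_j|\geq\eta\}$. It separates $Q_j$ by the choice of $\eta$. Since $Y_j\subseteq K_j\cup\{|h_j|\geq\eta\}$, we have
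$$Y_j\cap Z(h_j')=K_j\cap Z(h),$$
and these sets are pairwise disjoint subsets of $Z(h)$.
\end{proof}

\begin{Prop}\label{prop:extension}
Suppose that the action has small markers. Let $k\geq1$ and let $Q_1,\ldots,Q_k$ be pairs. If $(Q_1,\ldots,Q_k,R)$ is negligible for every pair $R$, then $(Q_1,\ldots,Q_k)$ is negligible.
\end{Prop}
\begin{proof}
Let $U$ be a marker. Choose pairwise disjoint markers $U',U'',U'''\subseteq U$ and a marker $V$ with $V\prec U'$ and $V\prec U''$. Let $P_1,\ldots,P_n$ and $g_1,\ldots,g_n$ be given by Lemma \ref{lemma:pieces} for $V$, and put $D=X\setminus\bigcup_jP_j$. Now that $n$ is known, choose pairwise disjoint markers $U_1,\ldots,U_n\subseteq U'''$.

We treat the pieces $P_j$ one at a time. At step $j$ we will choose functions $f_{j,l}$ separating $Q_l$, for $1\leq l<k$, and an open set $N_j$ with $\overline{N_j}\prec U_j$. These are not altered afterwards, and they determine the closed set
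$$Y_j=g_j\big\{x\in\overline{P_j}\setminus N_j \;\big|\; f_{j,l}(x)=0 \text{ for all } l<k\big\}\subseteq V.$$
In addition, at the end of step $m$ we will have functions $h_1,\ldots,h_m$ such that
\begin{equation}\label{eq:invariant}
\text{$h_j$ separates $g_jQ_k$, and the sets $Y_j\cap Z(h_j)$ are pairwise disjoint.}
\end{equation}
The functions $h_j$ are allowed to change from one step to the next.

Suppose that the steps before $m$ have been carried out. Let $R$ be the pair given by Lemma \ref{lemma:merging} for $Y_1,\ldots,Y_{m-1}$ and $h_1,\ldots,h_{m-1}$. (For $m=1$, take $R=(\emptyset,\emptyset)$.) The sequence $(Q_1,\ldots,Q_k,g_m^{-1}R)$ is negligible. So there are functions $f_{m,l}$ separating $Q_l$ for $l<k$, a function $a$ separating $Q_k$ and a function $b$ separating $g_m^{-1}R$ such that
$$C=Z(f_{m,1})\cap\cdots\cap Z(f_{m,k-1})\cap Z(a)\cap Z(b)\prec U_m.$$
By Lemma \ref{lemma:subequivalence}(\ref{sub:nbhd}) there is an open set $N_m\supseteq C$ with $\overline{N_m}\prec U_m$. This defines $Y_m$. Put $h_m(x)=a(g_m^{-1}x)$ and $h(x)=b(g_m^{-1}x)$. Then $h_m$ separates $g_mQ_k$, the function $h$ separates $R$, and
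$$Y_m\cap Z(h_m)\cap Z(h)\subseteq g_m(C\setminus N_m)=\emptyset.$$
By the choice of $R$, we can replace $h_1,\ldots,h_{m-1}$ by functions separating the same pairs, for which the sets $Y_j\cap Z(h_j)$, $j<m$, are pairwise disjoint subsets of $Z(h)$. These sets miss $Y_m\cap Z(h_m)$, so (\ref{eq:invariant}) holds and step $m$ is complete.

Let $h_1,\ldots,h_n$ be the functions obtained at the end of step $n$, and put $f_{j,k}(x)=h_j(g_jx)$. Now $f_{j,l}$ separates $Q_l$ for all $j\leq n$ and all $l\leq k$. For each $l$, let $f_l$ be the function separating $Q_l$ which Lemma \ref{lemma:gluing} produces from $f_{1,l},\ldots,f_{n,l}$. Suppose that $x\notin D$ is a common zero of $f_1,\ldots,f_k$. Then $x$ lies in exactly one $P_j$, and $f_{j,l}(x)=0$ for all $l\leq k$. So either $x\in N_j$ or $g_jx\in Y_j\cap Z(h_j)$. In other words,
$$\bigcap_{l=1}^kZ(f_l)\subseteq D\cup E\cup\bigcup_{j=1}^n\overline{N_j},\qquad\text{where}\quad E=\bigcup_{j=1}^ng_j^{-1}\big(Y_j\cap Z(h_j)\big).$$
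We have $D\prec V$ by Lemma \ref{lemma:pieces}, and $E\prec V$ by (\ref{eq:invariant}) and Lemma \ref{lemma:subequivalence}(\ref{sub:closed}). Hence $D\prec U'$ and $E\prec U''$. Also $\overline{N_j}\prec U_j$ for every $j$. Since $U',U'',U_1,\ldots,U_n$ are pairwise disjoint subsets of $U$, we conclude that $\bigcap_lZ(f_l)\prec U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
We first claim that every sequence consisting of a single pair is negligible. If $(Q_1)$ is not, then repeated use of Proposition \ref{prop:extension} gives pairs $Q_2,Q_3,\ldots$ such that no sequence $(Q_1,\ldots,Q_k)$ is negligible. On the other hand, as $X$ is compact and weakly infinite-dimensional, there are $k$ and functions $f_l$ separating $Q_l$ with $\bigcap_{l=1}^kZ(f_l)=\emptyset$. Then $(Q_1,\ldots,Q_k)$ is negligible, and this contradiction proves the claim.

There is a sequence of markers $U_1,U_2,\ldots$ such that every marker contains some $U_n$: by compactness, one can take the markers which are finite unions of sets from a countable base. Let $O$ be an open neighborhood of a point $x$, and put $(A_1,B_1)=(\{x\},X\setminus O)$. Given a pair $(A_n,B_n)$, the claim provides a function $f_n$ separating it with $Z(f_n)\prec U_n$. Using Lemma \ref{lemma:subequivalence}(\ref{sub:nbhd}), choose $\eta_n>0$ such that $\{|f_n|\leq\eta_n\}\prec U_n$ and $|f_n|>\eta_n$ on $A_n\cup B_n$. Define
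$$A_{n+1}=\{f_n\leq-\eta_n\},\qquad B_{n+1}=\{f_n\geq\eta_n\}.$$
Then $A_n\subseteq\inte A_{n+1}$ and $B_n\subseteq\inte B_{n+1}$. Hence $W=\bigcup_nA_n$ and $W'=\bigcup_nB_n$ are disjoint open sets, and $x\in W\subseteq O$. For every $n$ we have
$$\partial W\subseteq X\setminus(W\cup W')\subseteq\{|f_n|\leq\eta_n\}\prec U_n,$$
so $\partial W$ is thin.
\end{proof}

Together with Proposition \ref{prop:smallmarkers} and Lemma \ref{lemma:thin}, this gives the following extension of Corollary 5.10 of \cite{ghk}, which treats the finite-dimensional case.

\begin{Cor}\label{cor:sbp}
Every minimal action of a countable group on an infinite, weakly infinite-dimensional compact metrizable space has the thin boundary property and the small boundary property.
\end{Cor}

\section{Comparison for actions of amenable groups}
\label{section:comparison}

From now on $G$ is amenable. The action has \emph{comparison} (\cite{kerr}) if $V\prec U$ whenever $V$ and $U$ are non-empty open sets with $\mu(V)<\mu(U)$ for all $\mu\in M_G(X)$. We will use the following result, which is contained in part (i) of the first main theorem of \cite{glasner-liu}.

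\begin{Thm}[Glasner--Liu]\label{thm:gl}
Let a countably infinite amenable group $G$ act on a non-empty zero-dimensional compact metrizable space $\Omega$. Let $E,F\subseteq\Omega$ be clopen sets with $\nu(E)<\nu(F)$ for all $\nu\in M_G(\Omega)$. Then there are a clopen partition $E=E_1\sqcup\cdots\sqcup E_n$ and elements $g_i\in G$ such that the sets $g_iE_i$ are pairwise disjoint subsets of $F$, and the translates of $F\setminus\bigcup_ig_iE_i$ cover $\Omega$.
\end{Thm}

The method of transferring comparison from a zero-dimensional extension is due to Kerr and Szab\'o (\cite{kerr-szabo}, Section 7). They assume the topological small boundary property, so we include the argument for thin boundaries.

\begin{Prop}\label{prop:comparison}
If $G$ is amenable and the action has small markers and the thin boundary property, then it has comparison.
\end{Prop}
\begin{proof}
Choose a countable base of open sets with thin boundaries, and let $\B$ be the algebra of subsets of $X$ generated by their translates. It is countable and $G$-invariant. By Lemma \ref{lemma:thin}, the boundary of each member of $\B$ is thin, and hence null for all invariant measures.

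Let $\Omega$ be the Stone space of $\B$. The map $E\mapsto[E]=\{\omega\in\Omega\mid E\in\omega\}$ is an equivariant isomorphism from $\B$ onto the algebra of clopen subsets of $\Omega$. As $\B$ contains a base, the closures of the members of an ultrafilter $\omega$ have exactly one common point $\pi(\omega)$. The resulting map $\pi:\Omega\to X$ is continuous and equivariant, and
$$\pi^{-1}(\inte E)\subseteq[E]\subseteq\pi^{-1}(\overline E)$$
for $E\in\B$. Therefore $\nu([E])=(\pi_*\nu)(E)$ for all $\nu\in M_G(\Omega)$.

It suffices to show that $C\prec U$ whenever $C$ is closed, $U$ is open, and $\mu(C)<\mu(U)$ for all $\mu\in M_G(X)$. For each $\mu$, regularity gives $E,F\in\B$ with $C\subseteq E$, $F\subseteq U$ and $\mu(E)<\mu(F)$. Since the boundaries of $E$ and $F$ are null, this inequality persists on a neighborhood of $\mu$ in $M_G(X)$. Cover the compact set $M_G(X)$ by finitely many such neighborhoods, and take the intersection of the corresponding sets $E$ and the union of the sets $F$. We obtain $E,F\in\B$ with $C\subseteq E$, $F\subseteq U$ and $\mu(E)<\mu(F)$ for every $\mu\in M_G(X)$.

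Apply Theorem \ref{thm:gl} to $[E]$ and $[F]$. We get a partition $E=E_1\sqcup\cdots\sqcup E_n$ in $\B$ and elements $g_i$ such that the sets $g_iE_i$ are pairwise disjoint subsets of $F$, and such that finitely many translates of
$$F_0=F\setminus\bigcup_{i=1}^ng_iE_i$$
cover $X$. In particular $\mu(\inte F_0)=\mu(F_0)>0$ for all $\mu\in M_G(X)$. Thus the closed invariant set $X\setminus G(\inte F_0)$ carries no invariant probability measure. By amenability it is empty, so $\inte F_0$ is a marker.

The set $T=\bigcup_i\partial E_i$ is thin, so $T\prec\inte F_0$. The open sets witnessing this, together with the sets $\inte E_i$, cover $C$. The former are moved to pairwise disjoint subsets of $F_0$, and the latter are moved by the $g_i$ to pairwise disjoint subsets of $F\setminus F_0$. Hence $C\prec U$.
\end{proof}

Theorem \ref{thm:thin} now yields the following.

\begin{Thm}\label{thm:comparison}
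Let a countably infinite amenable group act on a weakly infinite-dimensional compact metrizable space. If the action has small markers then it has comparison.
\end{Thm}

\section{Almost finiteness and $\Zh$-absorption}
\label{section:crossed}

We refer to \cite{kerr} for the definition of almost finiteness, which we use only through Theorem 6.1 of \cite{kerr-szabo}: a free action of a countably infinite amenable group on a compact metrizable space is almost finite if and only if it has comparison and the small boundary property. A free action has the \emph{uniform Rokhlin property} (\cite{niu}) if for every finite set $K\subseteq G$ and every $\varepsilon>0$ there are open sets $V_1,\ldots,V_n$ and $(K,\varepsilon)$-invariant finite sets $S_1,\ldots,S_n\subseteq G$ such that the sets $sV_i$, for $i\leq n$ and $s\in S_i$, are pairwise disjoint and their union has measure greater than $1-\varepsilon$ for every $\mu\in M_G(X)$.

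\begin{Thm}\label{thm:almostfinite}
Let $G$ be a countably infinite amenable group acting freely on a weakly infinite-dimensional compact metrizable space $X$. The following are equivalent:
\begin{enumerate}
\item\label{af:marker} The action has the marker property.
\item\label{af:urp} The action has the uniform Rokhlin property.
\item\label{af:sbp} The action has the small boundary property.
\item\label{af:af} The action is almost finite.
\end{enumerate}
All four conditions hold if the action is minimal.
\end{Thm}
\begin{proof}
Assume (\ref{af:marker}). The action has small markers by Proposition \ref{prop:smallmarkers}. It therefore has the small boundary property by Theorem \ref{thm:thin} and Lemma \ref{lemma:thin}, and comparison by Theorem \ref{thm:comparison}. So (\ref{af:af}) holds.

The other implications are known for all free actions of $G$ on compact metrizable spaces: $(\ref{af:af})\Rightarrow(\ref{af:sbp})$ and $(\ref{af:sbp})\Rightarrow(\ref{af:urp})$ follow from Theorems 6.1 and 3.13 of \cite{kerr-szabo}, and $(\ref{af:urp})\Rightarrow(\ref{af:marker})$ is proved in Section 3 of \cite{naryshkin}.

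Finally, suppose that the action is minimal and let $K\subseteq G$ be finite. By freeness, a sufficiently small open neighborhood of any point has pairwise disjoint $K$-translates, and by minimality it is a marker.
\end{proof}

\begin{Thm}\label{thm:classifiable}
Let $G$ be a countably infinite amenable group acting freely and minimally on a weakly infinite-dimensional compact metrizable space $X$. Then $C(X)\rtimes G$ is $\Zh$-absorbing and has nuclear dimension at most one. Such crossed products are classified up to isomorphism by the Elliott invariant.
\end{Thm}
\begin{proof}
The action is almost finite by Theorem \ref{thm:almostfinite}, and the crossed product of a free, minimal, almost finite action of an infinite group is $\Zh$-absorbing by Theorem 12.4 of \cite{kerr}. The crossed product is simple, separable, unital and nuclear, so its nuclear dimension is at most one by \cite{cetww}. It satisfies the UCT by \cite{tu}. Simple, separable, unital, infinite-dimensional $C^*$-algebras which have finite nuclear dimension and satisfy the UCT are classified by the Elliott invariant (see Corollary D of \cite{tww}).
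\end{proof}

\begin{Rmk}
By Theorems \ref{thm:almostfinite} and \ref{thm:classifiable}, if a free minimal action of a countably infinite amenable group fails to have the uniform Rokhlin property, or its crossed product is not $\Zh$-absorbing, then the underlying space maps essentially onto the Hilbert cube. We do not know whether the equivalent conditions of Theorem \ref{thm:almostfinite} hold for every free action on a weakly infinite-dimensional space, as they do in finite dimension.
\end{Rmk}

To conclude, we check that every weakly infinite-dimensional compactum occurs inside a space to which Theorem \ref{thm:classifiable} applies. The construction is the familiar one of blowing up a single orbit.

\begin{Exl}
Let $K$ be a non-empty weakly infinite-dimensional compactum. Fix a free minimal action of $G$ on the Cantor set $\Omega$ (\cite{hjorth-molberg}) and a point $\omega_0\in\Omega$. Partition $\Omega\setminus\{\omega_0\}$ into non-empty clopen sets $C_1,C_2,\ldots$ converging to $\omega_0$. Let $(y_i)$ be a sequence in $K$ all of whose tails are dense, and define $\psi:\Omega\setminus\{\omega_0\}\to K$ to be $y_i$ on $C_i$. Let $X\subseteq\Omega\times K^G$ be the closure of
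$$\big\{\big(\omega,(\psi(g\omega))_{g\in G}\big)\;\big|\;\omega\notin G\omega_0\big\},$$
with the action $s\big(\omega,(x_g)_g\big)=\big(s\omega,(x_{gs})_g\big)$.

Every point $(\omega,(x_g)_g)$ of $X$ satisfies $x_g=\psi(g\omega)$ whenever $g\omega\neq\omega_0$. Hence the fiber of $X$ over a point outside $G\omega_0$ is a singleton, while the coordinate $x_g$ identifies the fiber over $g^{-1}\omega_0$ with $K$. The action is free because it extends a free action. It is minimal because a non-empty closed invariant set projects onto $\Omega$, and so contains the singleton fibers, whose union is dense.

To see that $X$ is weakly infinite-dimensional, observe first that if a function on a closed subset $Y$ separates the trace of a pair on $Y$, then after rescaling and truncation it extends to a function on $X$ which separates the pair and has the same zeros in $Y$. Given a sequence of pairs in $X$, set aside the first one and split the rest into infinitely many infinite subsequences, one for each copy of $K$. For each subsequence choose separating functions with no common zero on the corresponding copy. The common zero set of all these functions is compact and projects injectively into $\Omega$. It is thus empty or zero-dimensional, and the first pair can be separated by a function with no zeros on it.

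If $K$ is Pol's compactum from \cite{pol}, then $X$ is not even a countable union of finite-dimensional subspaces.
\end{Exl}

\end{document}
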